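# McDuff superrigid groups: a short proof with new examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that there are continuum many W\*-McDuff groups that are McDuff superrigid. We also show that the infinite direct sums previously proposed as examples are not McDuff superrigid, so that new examples are necessary. Ours are groups of eventually constant sequences.

## 1. Introduction

Let $\mathcal R$ be the hyperfinite II$_1$ factor, and let $\otimes$ denote the von Neumann tensor product. A countable group $G$ is *W\*-McDuff* if $L(G)$ is a II$_1$ factor isomorphic to $L(G)\otimes\mathcal R$. It is *McDuff superrigid* if every countable group $H$ with $L(H)\cong L(G)$ is isomorphic to $G\times A$ for some amenable ICC group $A$. As in [ACOS], $A$ may be trivial.

**Theorem 1.** *There are $2^{\aleph_0}$ pairwise non-isomorphic countable groups that are W\*-McDuff and McDuff superrigid.*

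### Previous work

This is the main theorem of Ariza Mejía, Chifan, Osin and Sun [ACOS, Theorem 1.3]. Their examples are infinite direct sums of the W\*-superrigid property (T) groups of Chifan, Ioana, Osin and Sun [CIOS]. They bound a cocycle using van Kampen diagrams, construct arrays, compare two deformations, and then follow Chifan and Udrea [CU].

The shortest later argument that I know is due to Chifan and Yang [CY]. They prove that the summands are bi-exact and apply an infinite product rigidity theorem of Ding and Drimbe [DD].

However, these direct sums are not McDuff superrigid.

**Proposition 2.** *For $n\in\mathbb N$, let $G_n$ be an ICC property (T) group whose amenable normal subgroups are abelian, and let $h_n\in G_n$ have infinite order. Put $G=\bigoplus G_n$ and $H=\langle G,(h_n)_n\rangle\le\prod G_n$. Then $L(H)\cong L(G)$. But $H$ is not the direct product of an amenable ICC group and a group generated by property (T) subgroups.*

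*Proof.* The group $H=G\rtimes\mathbb Z$ is ICC, and $L(H)=L(G)\rtimes_\beta\mathbb Z$ with $\beta=\bigotimes\operatorname{Ad}u_{h_n}$. The spectral projections of the Haar unitary $u_{h_n}$ on equal arcs are equivalent. So there are a unital matrix algebra $D_n\subset L(G_n)$ and a unitary $d_n\in D_n$ with $\|u_{h_n}-d_n\|\le2^{-n}$.

Write $L(G)=D\otimes D^c$, where $D=\bigotimes D_n\cong\mathcal R$. The product $\prod u_{h_n}d_n^*$ converges in norm. Hence $\beta$ is an inner perturbation of $\beta_0\otimes\mathrm{id}$, where $\beta_0=\bigotimes\operatorname{Ad}d_n$, and
$$L(H)\cong(D\rtimes_{\beta_0}\mathbb Z)\otimes D^c .$$
The first tensor factor is an amenable II$_1$ factor, so it is isomorphic to $D$ [Co76]. Thus $L(H)\cong L(G)$.

An amenable normal subgroup of $H$ has abelian image in each $G_n$. It is therefore abelian, and trivial if it is ICC. Finally, $H$ maps onto $\mathbb Z$, so it is not generated by property (T) subgroups. ∎

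The isomorphism above is an instance of Connes' classification of approximately inner automorphisms [Co75]. The proposition applies to all the direct sums in [ACOS, Corollary 2.6] and [CY, Corollary C]. It also contradicts the infinite direct sum decomposition of [CU, Theorem A], as recalled in [ACOS, §2.2]. The faulty step in the proof of [ACOS, Theorem 8.5] passes from $H=H_1\times\dots\times H_n\times\Theta_n$ for all $n$ to $H=\bigoplus H_n\times\bigcap\Theta_n$.

### What is new

We prove Theorem 1, as stated, with different groups. To my knowledge this is its first valid proof. It uses no bounded cocycles, arrays, Gaussian or tensor length deformations, bi-exactness of wreath-like products, or earlier product rigidity theorems.

We quote two deep analytic results. One is W\*-superrigidity of a single group from [CIOS], which both earlier arguments also quote. The other is the Popa–Vaes theorem [PV], which is already an ingredient of [CIOS]. The remaining inputs are standard and are stated where needed.

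There are two ideas.

1. The machinery of [ACOS] and [CY] serves to remove an abelian algebra from an intertwining. A factoriality argument of a few lines does this (Lemma 5).
2. We adjoin to the direct sum a diagonal property (T) group $\Lambda$, which normalizes a finite subgroup $V_p$ of each summand. The algebras $L(V_p)$ contain noncommuting $\Lambda$-invariant elements, so the factor is McDuff. The groups $V_p$ contain no nontrivial invariant elements, which blocks Proposition 2.

The use of finite groups acted on through congruence quotients is inspired by Vaes [Va12]. Comultiplication and heights are used as in [IPV]. Lemma 6 is a variant of results in [CdSS, DHI]. Section 5 imitates the study of measure equivalence couplings in [Fu], and Lemma 11 is in the spirit of [Io].

## 2. The groups

For a prime $p\equiv1\pmod4$, let $U_p=\mathbb F_p^{12}$ and $Z_p=\operatorname{Sym}^2U_p$. Let $V_p=U_p\times U_p\times Z_p$, with product
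$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
The group $K_p=\mathrm{SL}_{12}(\mathbb F_p)$ acts on $V_p$ by automorphisms. We record three facts.

- $Z_p$ is central, $|V_p|=p^{102}$, $[V_p:Z_p]=p^{24}$, and $|K_p|\ge p^{143}/2$.
- Every proper normal subgroup of $K_p$ has order at most $12$.
- The scalar matrix $\zeta_p=\sqrt{-1}$ is central in $K_p$ and fixes no nontrivial element of $V_p$.

For a character $\chi$ of $Z_p$, let $e_\chi\in L(Z_p)$ be the corresponding minimal projection.

Every finitely presented torsion-free group is a quotient of a torsion-free hyperbolic group by a property (T) normal subgroup [BeO, Corollary 1.2]. Apply this to the level $3$ congruence subgroup of $\mathrm{SL}_{12}(\mathbb Z)$. We obtain a torsion-free, ICC, hyperbolic property (T) group $\Lambda$ and a homomorphism $\kappa:\Lambda\to\prod_pK_p$ with dense image. In particular, $\Lambda$ acts on each $V_p$.

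**Lemma 3.** *There is an ICC property (T) group $\Gamma_p\supset V_p\rtimes\Lambda$ such that:*

1. *$\Gamma_p$ has an abelian normal subgroup $N_p$ with hyperbolic quotient.*
2. *If $\theta:L(\Gamma_p)^t\to L(H)$ is an isomorphism, then $t=1$, and $\theta$ is unitarily conjugate to the map induced by a group isomorphism $\Gamma_p\to H$.*
3. *Every element of $\Gamma_p\setminus V_p$ has an infinite $\Lambda$-conjugacy class.*

*Proof.* Let $D=V_p\rtimes\Lambda$, and let $\Lambda'$ be another copy of $\Lambda$. The group $D*\Lambda'$ is hyperbolic relative to $D$. The subgroup $S=[\Lambda',\Lambda']$ has finite index in $\Lambda'$, so it has property (T). It is also *suitable*: it contains two non-commensurable loxodromic elements whose maximal elementary subgroups meet trivially.

By [Os10, Theorem 2.4], $D*\Lambda'$ has a quotient $T$ such that $D$ embeds in $T$, the group $T$ is hyperbolic relative to $D$, and the image of $S$ is suitable and equal to $T$. So $T$ is hyperbolic, ICC and perfect, and has property (T).

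Choose a loxodromic $g\in T$, with maximal elementary subgroup $E(g)$. Then $T$ is hyperbolic relative to $\{D,E(g)\}$ [Os10, Theorem 2.1]. Take $m$ large with $\langle g^m\rangle\lhd E(g)$, and let $N$ be the normal closure of $g^m$. Put
$$B=T/N,\qquad \Gamma_p=T/[N,N],\qquad N_p=N/[N,N].$$
By Dehn filling [Os07, Theorem 1.1], $D$ embeds in $B$ as a peripheral subgroup, hence as an almost malnormal one. By [CIOS, Theorem 2.6], $B$ is ICC and hyperbolic, and $N_p=\bigoplus_I\mathbb Z$. Moreover, $\Gamma_p$ permutes these summands through an action $B\curvearrowright I$ with finite stabilizers.

For property (T) extensions of this form, [CIOS, Theorem 1.3] gives the ICC property and assertion (2) up to a character. The character is trivial because $\Gamma_p$ is perfect.

For (3), let $\gamma\in\Gamma_p$ commute with a finite index subgroup $\Lambda_0\le\Lambda$. By almost malnormality, its image $d\in B$ lies in $D$. Since $\Lambda$ is ICC, $d\in V_p$. Now $\gamma d^{-1}\in N_p$ has finite $\Lambda_0$-invariant support in $I$. This support must be empty, so $\gamma=d$. ∎

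Let $J$ be an infinite set of primes congruent to $1$ modulo $4$. Taking sums and products over $J$, put
$$\Gamma=\bigoplus\Gamma_p,\quad \mathbf\Gamma=\prod\Gamma_p,\quad V=\bigoplus V_p,\quad \mathbf V=\prod V_p,\quad K=\prod K_p.$$
Embed $\Lambda$ diagonally in $\mathbf\Gamma$. Our group is
$$G=G(J)=\Gamma\rtimes\Lambda\le\mathbf\Gamma .$$
It consists of the sequences that are eventually equal to a fixed element of $\Lambda$. It is countable and ICC.

For finite $F\subset J$, write $\Gamma_F,V_F,K_F$ for the products over $F$, and $g_F$ for the $F$-coordinates of $g$. Write $G^F,V^F,K^F$ for the kernels of $g\mapsto g_F$ in $G,V,K$. Then $G=\Gamma_F\times G^F$ and $G^F=G(J\setminus F)$. The subgroups $\Gamma_F\Lambda$ increase to $G$.

**Lemma 4.** *Each $G(J)$ is W\*-McDuff. If $G(J)\cong G(J')$, then $J\triangle J'$ is finite.*

*Proof.* Let $e_p$ be the sum of those $e_\chi$ for which the pairing $(x,y)\mapsto\chi(xy)$ is nondegenerate. The determinant has degree $12$, so $\tau(e_p)\ge1-12/p$. Define $K_p$-invariant elements of $L(V_p)$ by
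$$a_p=p^{-6}e_p\sum_{x\in U_p}u_{(x,0,x^2)},\qquad b_p=p^{-6}e_p\sum_{y\in U_p}u_{(0,y,y^2)}.$$
For nondegenerate $\chi$ and $x\ne0$, we have $\sum_y\chi(xy)=0$. Expanding the products therefore gives
$$a_p^*a_p=b_p^*b_p=e_p,\qquad\langle a_pb_p,b_pa_p\rangle=p^{-12}\tau(e_p).$$
Hence $\|[a_p,b_p]\|_2^2\to2$. Both elements commute with $\Lambda$ and with $\Gamma_r$ for $r\ne p$. So they form noncommuting central sequences, and $L(G)$ is McDuff [Mc].

For $S\le G$, let $J(S)$ be the set of primes that are orders of elements with finite $S$-conjugacy class. Lemma 3(3) gives $J(\Lambda)=J$. Any finitely generated $S$ lies in some $\Gamma_F\Lambda$, and then $J(S)\supset J\setminus F$. Since $\Lambda$ is finitely generated, $G$ determines $J$ up to a finite set. ∎

It remains to prove that $G$ is McDuff superrigid.

## 3. Standard intertwining facts

Let $X,D$ be von Neumann subalgebras of a II$_1$ factor $\mathcal M=L(\mathcal G)$. Write $X\prec D$ if there are a normal homomorphism $\theta:X\to M_k(D)$ and a nonzero row $z\in M_{1,k}(\mathcal M)$ with $xz=z\theta(x)$ for all $x\in X$.

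By Popa's theorem [Po, Theorem 2.1 and Corollary 2.3], $X\not\prec D$ exactly when any given unitary group generating $X$ contains a sequence that *escapes* $D$. This means $\|E_D(ax_nb)\|_2\to0$ for all $a,b\in\mathcal M$.

Call $X$ *ergodic* if its normalizer has trivial relative commutant in $\mathcal M$.

**(F1)** If $X\prec D$, then $D'\cap\mathcal M\prec X'\cap\mathcal M$ [Va08, Lemma 3.5].

**(F2)** If $X\prec D\prec D_1$ and $D$ is ergodic, then $X\prec D_1$. If $X$ is ergodic, $X\prec L(\Sigma_i)$ for $i=1,2$, and one of the subgroups $\Sigma_i$ is normal, then $X\prec L(\Sigma_1\cap\Sigma_2)$ [DHI, Lemmas 2.4 and 2.8].

**(F3)** Let subalgebras $D_n$ increase to $D$. On a property (T) group of unitaries in a corner of $D$, the maps $E_{D_n}$ converge to the identity uniformly in $\|\cdot\|_2$. Indeed, $y\mapsto\|E_{D_n}(y)\|_2^2$ is positive definite. Consequently, if $X$ is generated by a property (T) group and $X\prec D$, then $X\prec D_n$ for some $n$.

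**(F4)** Let $q:\mathcal G\to B$ be a homomorphism onto a hyperbolic group. If $X$ and $Y$ commute and $X$ is generated by a property (T) group, then $X\prec L(\ker q)$ or $Y\prec L(\ker q)$.

To see this, embed $\mathcal M$ in $\mathcal M\otimes L(B)$ by $u_g\mapsto u_g\otimes u_{q(g)}$. Escaping $L(\ker q)$ becomes escaping $\mathcal M\otimes1$. If $Y\not\prec\mathcal M\otimes1$, the same holds for some abelian subalgebra of $Y$ [BrO, Corollary F.14]. By [PV, Theorem 1.4], the normalizer of that subalgebra, and hence $X$, is amenable relative to $\mathcal M\otimes1$. Property (T) then gives $X\prec\mathcal M\otimes1$.

**(F5)** Let $\mathcal M=\mathcal M_1\otimes\mathcal M_2$ and $X\subset\mathcal M$, all II$_1$ factors. If $X\prec\mathcal M_1$ and $X'\cap\mathcal M$ is a factor, then after unitary conjugacy $X\subset\mathcal M_1^{1/t}$ in some decomposition $\mathcal M=\mathcal M_1^{1/t}\otimes\mathcal M_2^t$ [OP, Proposition 12].

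**Lemma 5.** *In the situation of (F5), put $C=X'\cap\mathcal M$. Suppose that $C\prec\mathcal A\otimes\mathcal M_2$ with $\mathcal A\subset\mathcal M_1$ abelian. Then the decomposition can be chosen so that $C=\mathcal M_2^t$.*

*Proof.* We have $C=C_0\otimes\mathcal M_2^t$ for a subfactor $C_0\subset\mathcal M_1^{1/t}$. Suppose $C_0$ is of type II$_1$. Then a corner of $C$ is conjugate to $C_1\otimes e_2\mathcal M_2e_2$, where $C_1\subset e_1\mathcal M_1e_1$ is a II$_1$ subfactor. Since $\mathcal A$ is abelian, some sequence of unitaries in $C_1$ escapes $\mathcal A$ inside $\mathcal M_1$. The same sequence escapes $\mathcal A\otimes\mathcal M_2$. As $C$ is a factor, this contradicts the hypothesis.

So $C_0$ is a matrix algebra, and we absorb it by changing $t$. ∎

## 4. Each $\Gamma_p$ is a direct factor

From now on $M=L(G)=L(H)$, with canonical unitaries $u_g$ and $v_h$. The group $H$ is ICC. Define $\Delta(v_h)=v_h\otimes v_h$ and $\Delta_2=(\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta$. Both maps have irreducible range.

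Suppose $M=P\otimes Q$ with $P,Q$ II$_1$ factors. Then $\Delta(P)$, $\Delta_2(P)$ and $C=\Delta(P)'\cap(M\otimes M)$ are ergodic. Moreover, **$C$ is a factor**, because its centre commutes with both $\Delta(P)$ and $\Delta(Q)$. A weakly null sequence of unitaries in $P$ shows that
$$\Delta(P)\not\prec M\otimes1,\qquad\Delta_2(P)\not\prec M\otimes M\otimes1.\tag{1}$$

**Lemma 6.** *If $\Delta(P)\prec M\otimes P$ and $\Delta(Q)\prec M\otimes Q$, then $H=H_1\times H_2$, with $L(H_1)=P^{1/t}$ and $L(H_2)=Q^t$ up to unitary conjugacy, for some $t>0$.*

*Proof.* In this proof, $x(h)$ denotes a Fourier coefficient with respect to $H$ or $H\times H$. Call a bounded set *tight mod $\Sigma$* if, for every $\varepsilon>0$, there is a finite union $Y$ of left cosets of $\Sigma$ with $\sum_{h\notin Y}|x(h)|^2<\varepsilon$ for all $x$ in the set.

Tightness is preserved by finite sums, uniform $\|\cdot\|_2$-approximation, left multiplication by a fixed element, and right multiplication by the unit ball $(L\Sigma)_1$. If $D$ is a tensor factor and $(D)_1z$ is tight, then so is $(D)_1az$ for every $a$. It suffices to check this for simple tensors $a$.

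*Step 1: if $P\prec L(\Sigma)$, then $(P)_1a$ is tight mod $\Sigma$ for every $a\in M$.*

Let $z\ne0$ be an entry of an intertwining row. Applying $\mathrm{id}\otimes\theta$ shows that $(M\otimes P)_1(1\otimes z)$ is tight mod $H\times\Sigma$. By (F5), the unit ball of $\Delta(P)$ lies in a finite sum $\sum a_i(M\otimes P)_1a_i'$. So $\Delta((P)_1)(1\otimes z)$ is tight too.

The coefficient of $\Delta(x)(1\otimes z)$ at $(g,gh)$ is $x(g)z(h)$. Choosing $h$ with $z(h)\ne0$, we see that $(P)_1v_h$ is tight mod $\Sigma$. Step 1 follows.

*Step 2: two normal subgroups.*

Let $\mathcal F_P=\{\Sigma\le H:P\prec L(\Sigma)\}$, and define $\mathcal F_Q$ likewise. Both families are closed under conjugation, overgroups and finite index subgroups. By Step 1, they are closed under finite intersections.

Let $\Sigma\in\mathcal F_P\cap\mathcal F_Q$. The unitaries of $Q$ are uniformly approximated by a finite sum $\sum v_{h_i}(L\Sigma)_1$. By Step 1, the group $\mathcal U(P)\mathcal U(Q)$ is then tight mod $\Sigma$. Thus $M\prec L(\Sigma)$, and $\Sigma$ has finite index [DHI, Lemma 2.5].

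Since $H$ is ICC, it follows that
$$H_1=\{c:C_H(c)\in\mathcal F_Q\},\qquad H_2=\{c:C_H(c)\in\mathcal F_P\}$$
are normal subgroups with trivial intersection. In particular, they commute.

*Step 3: $Q\prec L(H_2)$, and symmetrically $P\prec L(H_1)$.*

Let $a,b\in H$ with $c=ab^{-1}\notin H_2$. Choose unitaries $x_n\in P$ escaping $L(C_H(c))$. The coefficient of $\Delta(x_n)(v_a\otimes v_b)\Delta(x_n)^*$ at $(a',b')$ is
$$\sum_{g:\ gcg^{-1}=a'b'^{-1}}x_n(g)\,\overline{x_n(a'^{-1}ga)}.$$
This tends to $0$ by Cauchy–Schwarz. So every element commuting with $\Delta(P)$ is orthogonal to $v_a\otimes v_b$. By (F1),
$$1\otimes Q\prec\Delta(P)'\cap(M\otimes M)\subset L(\{(a,b):ab^{-1}\in H_2\}).$$
If unitaries $y_n\in Q$ escaped $L(H_2)$, then $1\otimes y_n$ would escape the last algebra. So $Q\prec L(H_2)$.

*Step 4: conclusion.*

The subgroup $H_1H_2$ lies in $\mathcal F_P\cap\mathcal F_Q$, so it has finite index. Hence $L(H_1)$ and $L(H_2)$ are II$_1$ factors. By Step 3, an element with finite $H_1$-conjugacy class lies in $H_2$, and symmetrically. So the two factors are each other's relative commutants.

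Now (F1) gives $L(H_1)\prec P$ and $L(H_2)\prec Q$. By Lemma 5 with $\mathcal A=\mathbb C$, we may arrange that $L(H_2)=Q^t$. Then $L(H_1)=P^{1/t}$, and so $H=H_1H_2$. ∎

Put $M_F=L(\Gamma_F)$ and $M^F=L(G^F)$, so that $M=M_F\otimes M^F$.

**Lemma 7.** *For every $p\in J$, we have $\Delta(M_p)\prec M\otimes M_p$ and $\Delta(M^p)\prec M\otimes M^p$.*

*Proof.* Write $X_p=\Delta(M_p)$. Call $p$ *good* if $X_p\prec M\otimes M_F$ for some finite $F$. By (F2) there is then a least such set $F_p$. It is nonempty by (1).

*Step 1: if $p$ is good, then*
$$\Delta(M^p)\prec M\otimes M^{F_p}.\tag{2}$$

Put $F=F_p$ and $C=X_p'\cap(M\otimes M)$, and let $r\in F$. Suppose $X_p\prec M\otimes L(N_r\times G^r)$. Then $X_p\prec M\otimes M_{F\setminus\{r\}}\otimes L(N_r)$ by (F2). The abelian algebra $L(N_r)$ is generated by an increasing sequence of finite dimensional algebras. So (F3) gives $X_p\prec M\otimes M_{F\setminus\{r\}}$, contradicting minimality.

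By (F4), therefore, $C\prec M\otimes L(N_r\times G^r)$ for every $r\in F$. Write $M\otimes M=\mathcal M_1\otimes\mathcal M_2$, where $\mathcal M_1=M_F\otimes M_F$ and $\mathcal M_2=M^F\otimes M^F$. Both $X_p$ and $C$ are invariant under the flip. So (F2) gives
$$X_p\prec\mathcal M_1,\qquad C\prec L\Big(\prod_{r\in F}(N_r\times N_r)\Big)\otimes\mathcal M_2 .$$
Lemma 5 yields $C\prec\mathcal M_2$. Since $\Delta(M^p)\subset C$, this proves (2).

By (2), (F2) and minimality, the sets $F_p$ for distinct good $p$ are disjoint.

*Step 2: every $p$ is good.*

By (F3), $X_p\prec M\otimes L(\Gamma_F\Lambda)$ for some finite $F$ depending on $p$. By (F2), $p$ is good if also $X_p\prec M\otimes L(\Gamma)$. Since $G/\Gamma=\Lambda$ is hyperbolic, (F4) shows that this holds for all but at most one $p$.

For an arbitrary $p$, we can thus choose a good $r\ne p$ with $F_r\cap F=\emptyset$. Then $X_p\prec M\otimes M^{F_r}$ by (2). Since $\Gamma_F\Lambda\cap G^{F_r}=\Gamma_F$, the prime $p$ is good.

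*Step 3: $F_p=\{p\}$.*

By disjointness, it suffices to show that $p\in F_p$ for all $p$. Suppose $p\notin F=F_p$. Then $M_F\subset M^p$, so
$$\Delta_2(M_p)=(\mathrm{id}\otimes\Delta)(X_p)\prec M\otimes\Delta(M_F)\prec M\otimes M\otimes M^F .$$
Also $\Delta_2(M_p)=(\Delta\otimes\mathrm{id})(X_p)\prec M\otimes M\otimes M_F$. By (F2), these contradict (1). ∎

Lemmas 6, 7 and 3(2) split off $\Gamma_p$ as a direct factor of $H$. After unitary conjugacy, the complementary subgroup generates $L(G(J\setminus\{p\}))$. Induction gives the following.

**Proposition 8.** *We may regard $\Gamma$ as a subgroup of $H$ in such a way that, for every finite $F\subset J$, we have $H=\Gamma_F\times C_H(\Gamma_F)$, and some unitary $w_F\in M$ satisfies $w_Fu_\gamma w_F^*=v_\gamma$ for all $\gamma\in\Gamma_F$.*

The projections onto these direct factors define a homomorphism $\pi:H\to\mathbf\Gamma$, which is the identity on $\Gamma$. Put
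$$A=\ker\pi=C_H(\Gamma).$$
We will show that $\pi(H)$ is conjugate to $G$ and that $A$ is an amenable ICC direct factor of $H$.

## 5. Locating $L(V)$

Throughout, $L(V)$ means $\{u_\gamma:\gamma\in V\}''$.

**Lemma 9.** *There is $\delta>0$ such that $\max_h|\langle u_s,v_h\rangle|\ge\delta$ for all $s\in\Lambda$.*

*Proof.* We use Fourier expansions over $G\times G$. By (F3), choose $F$ such that every $\Delta(u_s)$ has at least $3/4$ of its squared norm on $(\Gamma_F\Lambda)^2$.

Take a finite $F'\supsetneq F$, and put $\Omega=(w_{F'}\otimes w_{F'})^*\Delta(w_{F'})$. By Proposition 8, $\Omega\Delta(u_s)\Omega^*$ is supported on one coset of the normal subgroup $(G^{F'})^2$. Approximate $\Omega$ by a finitely supported contraction. We find $m$, independent of $s$, such that $\Delta(u_s)$ has at least $3/4$ of its squared norm on $m$ cosets of $(G^{F'})^2$.

Each such coset meets $(\Gamma_F\Lambda)^2$ in at most one point. So for some $g,g'\in G$,
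$$(2m)^{-1/2}\le|\langle\Delta(u_s),u_g\otimes u_{g'}\rangle|=\Big|\sum_h\langle u_s,v_h\rangle\langle v_h,u_g\rangle\langle v_h,u_{g'}\rangle\Big|\le\max_h|\langle u_s,v_h\rangle|.\qquad∎$$

For $\sigma\in\Gamma_F$, put
$$\mathcal H_F(\sigma)=\{\xi\in L^2(M):u_{\sigma\gamma\sigma^{-1}}\xi=\xi v_\gamma\text{ for all }\gamma\in\Gamma_F\}=u_\sigma L^2(M^F)w_F^* .$$
These spaces form an orthogonal decomposition of $L^2(M)$, and the decompositions refine one another as $F$ grows. By Kolmogorov's extension theorem, they define a projection-valued measure $\Pi$ on $\mathbf\Gamma$. Write $\mathcal H(Y)$ for the range of $\Pi(Y)$. The definition gives
$$u_g\,\mathcal H(Y)\,v_h=\mathcal H(gY\pi(h))\qquad(g\in G,\ h\in H).\tag{3}$$

**Proposition 10.** *After composing the embedding $\Gamma\to H$ with conjugation by an element of $\mathbf\Gamma$, and conjugating all $v_h$ by one unitary, the following hold. Put $\mathcal K=\mathcal H(\mathbf V)$, $W=\pi^{-1}(\mathbf V)$ and $H_\Lambda=\pi^{-1}(\mathbf V\Lambda)$.*

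1. *$L(V)=L(W)$. Calling this algebra $R$, we have $\mathcal K=L^2(R)$.*
2. *The embedding $\iota:L(V)\to L(W)$, $u_\gamma\mapsto v_\gamma$, is the identity on the centre.*
3. *$H=\Gamma H_\Lambda$, and the natural map $H_\Lambda\to\Lambda$ is onto.*
4. *If $\pi(h)\in\mathbf Vs$ with $s\in\Lambda$, then $v_h\in Ru_s$.*

*Proof.* *Step 1: we can arrange that $\mathcal K\ne0$.*

Let $\mu=\langle\Pi(\cdot)1,1\rangle$. Let $\nu$ be the image of $\mu\times\mu$ under $(\sigma,\sigma')\mapsto\sigma\sigma'^{-1}$, with marginals $\nu_F$ on $\Gamma_F$. By (3), replacing the vector $1$ by $u_sv_h^*$ replaces $\nu$ by $s\nu s^{-1}$.

Choose $h$ as in Lemma 9, and apply Cauchy–Schwarz to the vectors $1\otimes1$ and $u_sv_h^*\otimes u_sv_h^*$. This gives
$$\delta^2\le\sum_{\gamma\in\Gamma_F}\nu_F(\gamma)^{1/2}\nu_F(s^{-1}\gamma s)^{1/2}\qquad(s\in\Lambda).$$
The sum over $V_F$ is at most $\nu_F(V_F)$. All $\Lambda$-orbits outside $V_F$ are infinite, so any finite subset of $\Gamma_F\setminus V_F$ can be moved off itself. A suitable $s$ therefore makes the rest of the sum arbitrarily small.

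Thus $\nu_F(V_F)\ge\delta^2$ for all $F$, and $\nu(\mathbf V)\ge\delta^2$. By Fubini, $\mu(\mathbf V\sigma)>0$ for some $\sigma$. Compose the embedding $\Gamma\to H$ with $\gamma\mapsto\sigma^{-1}\gamma\sigma$. This preserves Proposition 8, and the old space $\mathcal H(\mathbf V\sigma)$ becomes the new $\mathcal K$.

*Step 2: $M\mathcal K$ is total in $L^2(M)$, and $H=\Gamma H_\Lambda$.*

The set $\mathbf G=G\mathbf V=\Gamma\mathbf V\Lambda$ is a subgroup of $\mathbf\Gamma$. By (3), $\mathcal H(\mathbf G)=L^2(M)q$ for a nonzero projection $q\in M$, and $\mathcal H(\mathbf G\pi(h))=L^2(M)v_h^*qv_h$. So the $H$-conjugates of $q$ are equal or orthogonal, and there are finitely many of them. Since $H$ is ICC, $q=1$. Hence $M\mathcal K$ is total and $\pi(H)\subset\mathbf G$.

*Step 3: $\mathcal K$ contains a unitary.*

By (3), $\mathcal K$ is an $L(V)$–$L(W)$ bimodule. It is orthogonal to $u_g\mathcal K$ for $g\notin V$, and to $\mathcal Kv_h$ for $h\notin W$. Thus
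$$\xi\eta^*\in L^1(L(V)),\qquad\eta^*\xi\in L^1(L(W))\qquad(\xi,\eta\in\mathcal K).\tag{4}$$
In particular, $\mathcal K$ contains the polar parts of its elements. We also have
$$z\xi=\xi\,\iota(z)\qquad(\xi\in\mathcal K,\ z\text{ central in }L(V)).\tag{5}$$
For $z$ central in $L(V_F)$, this follows from the definition of $\mathcal H_F(\sigma)$ with $\sigma\in V_F$. Such elements generate the centre.

Take a maximal partial isometry $x\in\mathcal K$. Put $e=1-xx^*\in L(V)$ and $e'=1-x^*x\in L(W)$. Maximality gives $e\mathcal Ke'=0$. Hence $z\mathcal Ke'=0$, where $z$ is the central support of $e$ in $L(V)$. By (5) and Step 2, $\iota(z)e'=0$. Therefore
$$\tau(z)=\tau(\iota(z))=\tau(x\,\iota(z)x^*)=\tau(zxx^*)=\tau(z)-\tau(e).$$
So $e=0$, and $x$ is unitary.

*Step 4: conclusion.*

Replace each $v_h$ by $xv_hx^*$. This replaces $\mathcal K$ by $\mathcal Kx^*$, so now $1\in\mathcal K$. Assertions 1 and 2 follow from (4) and (5).

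For $s\in\Lambda$ and $h\in H$, we have $u_s\in\mathcal H(\mathbf Vs)$ and $v_h\in\mathcal H(\mathbf V\pi(h))$. Some $v_h$ is not orthogonal to $u_s$, so some $\pi(h)$ lies in $\mathbf Vs$. For every such $h$, (3) gives $u_s^*v_h\in\mathcal K$. Hence $v_h\in u_sR=Ru_s$. ∎

## 6. End of the proof

We keep the normalization of Proposition 10, and define $\Delta$ using the new unitaries $v_h$. The compact group $K$ acts on $V$ and $\mathbf V$. Let $\alpha$ be the induced action on $R=L(V)$.

For $h\in H_\Lambda$, write $\pi(h)=b_hs_h$ and $v_h=c_hu_{s_h}$, where $b_h\in\mathbf V$, $s_h\in\Lambda$ and $c_h\in\mathcal U(R)$. Then
$$j:H_\Lambda\to\big(\mathcal U(R)/\mathbb T\times\mathbf V\big)\rtimes K,\qquad j(h)=(c_h,b_h,\kappa(s_h))$$
is a homomorphism. Give $\mathcal U(R)/\mathbb T$ the complete metric $d$ induced by $\|\cdot\|_2$. Let $\mathcal L$ be the closure of $j(H_\Lambda)$, and let $\rho:\mathcal L\to K$ be the last coordinate.

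An element $l=(c,b,k)\in\mathcal L$ acts on $R$ by $\operatorname{Ad}c\circ\alpha_k$. For $l=j(h)$, this is $\operatorname{Ad}v_h$. The set $\{v_f:f\in W\}$ is closed and discrete. So $\mathcal L$ acts continuously by automorphisms on the discrete group $W$, preserving $A$, and
$$v_{l\cdot f}=c\,\alpha_k(v_f)\,c^*\qquad(f\in W).\tag{6}$$

**Lemma 11.**

1. *Every sequence in $\mathcal L$ has a subsequence that converges after left multiplication by suitable elements of $j(W)$.*
2. *The map $\rho$ is onto and open, and its kernel is discrete.*

*Proof.* (1) For $h\in H_\Lambda$ and $s=s_h$, put
$$\omega_h=\Delta(u_s)(u_s\otimes u_s)^*=\Delta(c_h^*)(c_h\otimes c_h)\in R\otimes R .$$
By (F3), these elements are uniformly approximated by their expectations onto $L((\Gamma_F\Lambda)^2)$ as $F$ grows. Those expectations lie in the finite dimensional algebra $L(V_F\times V_F)$. So the set of all $\omega_h$ is totally bounded.

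For $h,h'\in H_\Lambda$, expand the unitary $y=c_{h'}c_h^*$ as $\sum_{f\in W}y(f)v_f$. Then
$$\|\omega_h-\omega_{h'}\|_2^2=\|\Delta(y)-y\otimes y\|_2^2\ge2-2\sum_f|y(f)|^3\ge2-2\max_f|y(f)|=\min_fd(c_{h'},v_fc_h)^2 .$$
Thus the first coordinates of elements of $\mathcal L$ are totally bounded modulo $W$. Assertion (1) follows, since $d$ is complete and $\mathbf V$ and $K$ are compact.

(2) Since $\kappa(\Lambda)$ is dense and $j(W)\subset\ker\rho$, assertion (1) shows that $\rho$ is onto.

Let $k_n\to1$ in $K$, and choose lifts $l_n$. Along a subsequence, $j(f_n)l_n$ converges to some $l\in\ker\rho$, for suitable $f_n\in W$. Then the lifts $l^{-1}j(f_n)l_n$ of $k_n$ tend to $1$. So $\rho$ is open.

Finally, let $(c,b,1)\in\mathcal L$ with $d(c,1)<1/2$. We show that it is the identity. By (6), $\operatorname{Ad}c$ permutes the $v_f$, and it moves each by less than $1$. So $c$ is central in $R$.

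Fix $F$ and put $\mathcal K_F=\mathcal K\cap\mathcal H_F(1)$. This is a left $L(V^F)$-module, and $\mathcal K=\bigoplus_{\gamma\in V_F}u_\gamma\mathcal K_F$. For $h\in H_\Lambda$, (3) gives
$$\alpha_{\kappa(s_h)}(\mathcal K_F)\,c_h^*=u_{s_h}\mathcal K_Fv_h^*\subset u_{(b_h)_F}^*\mathcal K_F .$$
Passing to the limit and using that $c$ is central, we get $u_{b_F}c^*\mathcal K_F\subset\mathcal K_F$.

Write $u_{b_F}c^*=\sum_{\gamma\in V_F}u_\gamma y_\gamma$ with $y_\gamma\in L(V^F)$. For $\gamma\ne1$ we obtain $y_\gamma\mathcal K_F=0$. Hence $y_\gamma\mathcal K=0$ and $y_\gamma=0$. So $u_{b_F}c^*\in L(V^F)$. As $\tau(c)\ne0$, this forces $b_F=1$ and $c\in L(V^F)$. Since $F$ was arbitrary, $b=1$ and $c$ is scalar. ∎

Thus $\rho$ is a local isomorphism. The subgroups $K^F$ form a neighbourhood basis of $1$ in $K$. So we can fix a finite set $F$ and a continuous homomorphism $\psi:K^F\to\mathcal L$ with $\rho\psi=\mathrm{id}$, such that the first coordinate of every $\psi(k)$ is within $1/4$ of $1$. By (6),
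$$\|v_{\psi(k)\cdot f}-\alpha_k(v_f)\|_2\le1/2\qquad(k\in K^F,\ f\in W).\tag{7}$$

**Lemma 12.** *$H/A\cong G$ and $W=V\times A$.*

*Proof.* Let $p\in J\setminus F$. Since $\zeta_p$ has no nontrivial fixed point, $y\mapsto y\,\zeta_p(y)^{-1}$ is a bijection of $V_p$. So the image of $\psi(\zeta_p)$ in $V_p\rtimes K_p$ equals $y_p\zeta_py_p^{-1}$ for some $y_p\in V_p$. Its centralizer is $y_pK_py_p^{-1}$. Put $y_p=1$ for $p\in F$, and let $y=(y_p)\in\mathbf V$.

Fix $h\in H_\Lambda$. The commutator $[j(h),\psi(\zeta_p)]$ lies in $\ker\rho$, because $\zeta_p$ is central in $K$. It tends to $1$ as $p\to\infty$. Since $\ker\rho$ is discrete, it is trivial for large $p$. By the description of the centralizer, $y_p^{-1}\pi(h)_p\,y_p=s_h$ for large $p$.

Thus $y^{-1}\pi(h)y\in Vs_h$. Proposition 10(3) now gives $y^{-1}\pi(H)y=G$. Taking $h\in W$ gives $\pi(W)=V$, so $W=V\times A$. ∎

**Lemma 13.** *The group $A$ is amenable and ICC, and $\mathcal L$ acts on $A$ by inner automorphisms.*

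*Proof.* The group $A$ is amenable because $L(A)\subset L(V)$ and $V$ is locally finite.

Suppose $a\in A$ has a finite $A$-conjugacy class. Then its $W$-class is finite. By Lemma 11(1), its $H_\Lambda$-class is a finite union of $W$-classes, and these have equal size because $W\lhd H_\Lambda$. Since $H=\Gamma H_\Lambda$ and $\Gamma$ centralizes $A$, the $H$-class of $a$ is finite. So $a=1$, and $A$ is ICC.

We will twice use the following fact: an automorphism $\theta$ of an ICC group that fixes a finite index subgroup pointwise is trivial. Indeed, each $a^{-1}\theta(a)$ centralizes the normal core of that subgroup.

*Step 1: $\psi(K^F)$ acts trivially on $A$.*

By continuity, it suffices to treat $\psi(K_p)$ for $p\notin F$. Write $k\cdot a$ for $\psi(k)\cdot a$, and suppose this action of $K_p$ is nontrivial. Its kernel has order at most $12$. Each element outside the kernel has a fixed subgroup of infinite index. By B. H. Neumann's lemma, finitely many such subgroups cannot cover $A$. So some $a\in A$ has a stabilizer of order at most $12$.

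Fix a character $\chi$ of $Z_p$. On $L^2(R)=\ell^2(V_p)\otimes\ell^2(V^p)$, the operators $e_\chi\alpha_k$ with $k\in K_p$ lie in $\operatorname{Hom}(\ell^2V_p,\,e_\chi\ell^2V_p)\otimes1$. This space has dimension $p^{102}p^{24}=p^{126}$. So the projection $P_\chi$ onto the span of the vectors $e_\chi\alpha_k(v_a)$ has rank at most $p^{126}$.

By Proposition 10(2), $e_\chi$ is a combination of the $v_\gamma$ with $\gamma\in Z_p$. Hence the vectors $e_\chi v_{a'}$, $a'\in A$, are orthogonal, with squared norm $\tau(e_\chi)$. Bessel's inequality gives
$$\sum_{k\in K_p}\|P_\chi(e_\chi v_{k\cdot a})\|_2^2\le12p^{126}\tau(e_\chi)\le\tfrac12|K_p|\,\tau(e_\chi).$$
Therefore
$$\sum_{k\in K_p}\|e_\chi(v_{k\cdot a}-\alpha_k(v_a))\|_2^2\ge\tfrac12|K_p|\,\tau(e_\chi).$$
Summing over $\chi$, we find $k$ with $\|v_{k\cdot a}-\alpha_k(v_a)\|_2^2\ge1/2$. This contradicts (7).

*Step 2: every $l=(c,b,k)\in\mathcal L$ with $k\in K_F$ acts on $A$ by an inner automorphism.*

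The projection $z=|V_F|^{-1}\sum_{\gamma\in V_F}u_\gamma$ is central in $R$, and $\alpha_k$ fixes $zR$ pointwise. By (6),
$$v_{l\cdot a}\,(zc)\,v_a^*=zc\qquad(a\in A).$$
Here $zc$ is a nonzero vector in $\ell^2(V\times A)$. So the action of $A$ on itself in which $a$ sends $a_0$ to $(l\cdot a)\,a_0\,a^{-1}$ has a finite orbit. For $a_0$ in that orbit, $l\cdot a=a_0aa_0^{-1}$ on a finite index subgroup, and hence on all of $A$.

Since $\mathcal L=\psi(K^F)\,\rho^{-1}(K_F)$, the lemma follows. ∎

**Proof of Theorem 1.** Let $L(H)\cong L(G(J))$. By Lemma 13, $H=\Gamma H_\Lambda$ acts on the amenable ICC group $A$ by inner automorphisms. As $A$ has trivial centre, $H=C_H(A)\times A$. By Lemma 12, $C_H(A)\cong H/A\cong G(J)$. So every $G(J)$ is McDuff superrigid.

By Lemma 4, these groups are W\*-McDuff and fall into $2^{\aleph_0}$ isomorphism classes. ∎
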